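\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}
\usepackage{hyperref}

\newtheorem{definition}{Definition}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{remark}{Remark}
\newcommand{\tw}{\operatorname{tw}}
\newcommand{\pw}{\operatorname{pw}}

\title{A short proof of the tree-width lower bound\\ for irrelevant vertices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Adler and Krause proved that a planar graph with $k$ pairs of terminals can
have tree-width at least $2^k-1$ although none of its vertices is irrelevant
for the disjoint paths problem (JCTB 2019). We give a short proof of the same
bound, in which cancellation of repeated letters in a word replaces the
topological argument.
\end{abstract}

\section{Introduction}

In the {\sc Disjoint Paths Problem} one has to connect $k$ given pairs of
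terminals in a graph by vertex-disjoint paths. Robertson and
Seymour~\cite{GMXIII} solved it in cubic time for every fixed $k$. Their
algorithm relies on a threshold $f(k)$: once the tree-width reaches $f(k)$,
some vertex is \emph{irrelevant}, that is, it can be deleted without changing
the answer~\cite{GMXXII}. Adler and Krause~\cite{AK19} showed that
$f(k)\geq 2^k$, already for planar graphs. They add edges to a grid with
$2^k-1$ rows so that the resulting instance has only one solution, and this
solution covers every vertex. Such a solution is called a \emph{vital
linkage}~\cite{GMXXI}.

In this paper we give a simpler proof of their theorem. The difficulty lies in
the uniqueness of the solution. In~\cite{AK19} it is obtained by constructing a
second family of instances, which are subsets of the plane, and determining
their solutions up to homeomorphism. The result is then transferred to the
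graphs with the theorems of Whitney and Menger.\footnote{Earlier sketches are
in~\cite{AK10,AKKLST11}, and a longer proof is in~\cite{Krause16}. The proof
in~\cite{AK19} is the simplest complete one that we know of.}
We use none of these steps. Instead we record, as a word, which paths pass from
one column of the grid to the next. Up to cancelling equal adjacent letters,
this word is the same for all columns. Comparing the first column with the last
gives one equation, which forces the word to have $2^k-1$ letters, so the
solution uses every horizontal edge. Apart from drawing the graph to see that it
is planar, we need no topology, and the only result we quote is the tree-width
of a grid.

The graphs are those of Adler and Krause, described here by means of Zimin
words~\cite{Zimin84}. The idea of disregarding the later paths and then counting
the available edges also comes from~\cite{AK19}; here it takes the form of
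erasing letters. Describing disjoint paths by group-valued labels that satisfy a
conservation law at each vertex is due to Schrijver~\cite{Schrijver94}, who used
it to design an algorithm. Our contribution is to reduce uniqueness to a word
equation and to solve that equation.

For planar graphs the base $2$ is optimal, since there the threshold is
$O(k^{3/2}\cdot 2^k)$~\cite{AKKLST17}. Mazoit~\cite{Mazoit13} proved a
single-exponential bound for graphs on surfaces. For general graphs, Cavallaro,
Gorsky, Kreutzer, Thilikos and Wiederrecht~\cite{CGKTW26} recently obtained the
upper bound $2^{\operatorname{poly}(k)}$. They also derive further lower bounds
from the graphs of Adler and Krause.

\section{Preliminaries}

Throughout, $k$ is a positive integer and $[k]:=\{1,\ldots,k\}$. Graphs are
finite, simple and undirected. The \emph{$(n\times m)$-grid} has vertex set
$[n]\times[m]$, arranged in $n$ rows and $m$ columns. Its \emph{horizontal}
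edges join consecutive vertices of a row, and its \emph{vertical} edges join
consecutive vertices of a column. We write $\tw(G)$ and $\pw(G)$ for the
tree-width and the path-width of $G$. We only need that $\pw(G)\geq\tw(G)$, that
tree-width does not increase when passing to a subgraph, that an edge has
tree-width $1$, and that the $(n\times n)$-grid has tree-width $n$ for $n\geq2$
(see~\cite{Bodlaender98}).

\begin{definition}[Solutions and irrelevant vertices]
Let $G$ be a graph with pairs of \emph{terminals}
$(s_1,t_1),\ldots,(s_k,t_k)$. A \emph{solution} consists of vertex-disjoint
paths $P_1,\ldots,P_k$ in $G$, where $P_j$ has ends $s_j$ and $t_j$. We identify
it with the union of its paths. A vertex $v$ that is not a terminal is
\emph{irrelevant} if either both or neither of $G$ and $G-v$ have a solution.
\end{definition}

A \emph{linkage} in $G$ is a union of vertex-disjoint paths of $G$. It is
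\emph{vital} if it contains all vertices of $G$ and no other linkage joins
exactly the same pairs of ends. The next two theorems serve only to introduce
the functions that we bound.

\begin{theorem}[Robertson and Seymour~\cite{GMXXII}]\label{thm:irr}
For some function $f$, every graph of tree-width at least $f(k)$ with $k$ pairs
of terminals has an irrelevant vertex.
\end{theorem}

\begin{theorem}[Robertson and Seymour~\cite{GMXXI,GMXXII}]\label{thm:vital}
For some functions $g$ and $h$, every graph $G$ with a vital linkage of $k$
paths satisfies $\tw(G)\leq g(k)$ and $\pw(G)\leq h(k)$.
\end{theorem}

We consider words in the letters $a_1,a_2,\ldots$. The empty word is
$\varepsilon$, the length of a word $U$ is $|U|$, and its reversal is
$\overline U$. Two words are \emph{equivalent}, written $U\sim V$, if one can be
turned into the other by repeatedly inserting or deleting two equal adjacent
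letters. This relation is compatible with concatenation, and
$U\overline U\sim\varepsilon$ for every $U$. A word is \emph{reduced} if no two
adjacent letters are equal. The following fact is standard.

\begin{lemma}\label{lem:reduced}
A reduced word $Z$ is a subsequence of every word $W\sim Z$.
\end{lemma}

\begin{proof}
Read a word from left to right, starting with an empty stack. If the current
letter is on top of the stack, pop it, and otherwise push it. The stack always
holds a reduced word, so reading $a_ja_j$ leaves it unchanged. Hence $W$ and $Z$
produce the same final stack, namely $Z$, and this stack is a subsequence
of~$W$.
\end{proof}

The \emph{Zimin words} are $Z_0:=\varepsilon$ and $Z_j:=Z_{j-1}\,a_j\,Z_{j-1}$
for $j\geq1$. By induction, $Z_j$ is a reduced palindrome of length $2^j-1$ in
the letters $a_1,\ldots,a_j$, and
\begin{equation}\label{eq:zimin}
Z_j=a_1Z_0\;a_2Z_1\cdots a_jZ_{j-1}.
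\end{equation}

\section{The lower bound}

We prove the theorem of Adler and Krause.

\begin{theorem}[Adler and Krause~\cite{AK19}]\label{thm:lower}
Any functions $f,g,h$ as in Theorems~\ref{thm:irr} and~\ref{thm:vital} satisfy
$f(k)\geq2^k$, $g(k)\geq2^k-1$ and $h(k)\geq2^k-1$ for all $k\geq1$. The same is
true when these theorems are restricted to planar graphs.
\end{theorem}

The following graph is the one from~\cite{AK19}, with one more column so that
the case $k=1$ is included. Figure~\ref{fig:G3} shows $G_3$.

\begin{definition}[The graph $G_k$]
Let $n:=2^k-1$ and take the $(n\times(n+1))$-grid. Divide its first column, from
top to bottom, into
\[
s_1,\ B_0,\ s_2,\ B_1,\ \ldots,\ s_k,\ B_{k-1},
\]
where $s_j$ is a single vertex and $B_j$ is a block of $2^j-1$ consecutive
vertices (so $B_0$ is empty). Let $B_k$ be the last column. For $j\in[k]$, let
$t_j$ be the middle vertex of $B_j$, and for $0<d<2^{j-1}$ join the vertices $d$
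rows above and $d$ rows below $t_j$ in $B_j$ by a new edge, called an
\emph{arc}. The resulting graph is $G_k$, and its pairs of terminals are
$(s_1,t_1),\ldots,(s_k,t_k)$. Let $L$ be the spanning subgraph formed by all
horizontal edges and all arcs.
\end{definition}

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=0.65]
\foreach \x in {1,...,8} {\draw[gray!70] (\x,-1) -- (\x,-7);}
\foreach \y/\lab in {1/1,2/2,3/1,4/3,5/1,6/2,7/1} {
  \draw[very thick] (1,-\y) -- (8,-\y);
  \node at (-1.6,-\y) {$a_{\lab}$};
  \foreach \x in {1,...,8} {\fill (\x,-\y) circle (3pt);}
}
\draw[very thick] (1,-5) arc (90:270:1);
\draw[very thick] (8,-3) arc (90:-90:1);
\draw[very thick] (8,-2) arc (90:-90:2);
\draw[very thick] (8,-1) arc (90:-90:3);
\node[left] at (1,-1) {$s_1$};
\node[left] at (1,-2) {$s_2$};
\node[left] at (1,-3) {$t_1$};
\node[left] at (1,-4) {$s_3$};
\node[left] at (1,-6) {$t_2$};
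\node[right] at (8,-4) {$t_3$};
\end{tikzpicture}
\caption{The graph $G_3$, with $L$ in bold. The colours of the rows, shown on
the left, spell $Z_3$.\label{fig:G3}}
\end{figure}

\begin{remark}\label{rem:width}
The graph $G_k$ is planar: draw the arcs of $B_j$ outside the grid as
semicircles centred at $t_j$. Also $\pw(G_k)\geq\tw(G_k)\geq2^k-1$, because
$G_1$ is an edge and $G_k$ contains the $(n\times n)$-grid.
\end{remark}

\begin{remark}\label{rem:exists}
The graph $G_k$ has a solution. To see this, colour the $y$-th row with the
$y$-th letter of $Z_k$. By~\eqref{eq:zimin}, the vertex $s_j$ has colour $a_j$
and the colours of $B_j$ spell the palindrome $Z_j$. So $t_j$ has colour $a_j$,
and every edge of $L$ joins vertices of the same colour. In $L$ the terminals
have degree $1$ and all other vertices have degree $2$. Thus the component of
$L$ containing $s_j$ is a path to another terminal of colour $a_j$, which can
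only be $t_j$.
\end{remark}

Now fix an arbitrary solution $P_1,\ldots,P_k$. Each vertex has four
\emph{sides}, west, north, east and south, and at most one edge leaves through
each side. Arcs leave the first column to the west and the last column to the
east. We label a side with $a_j$ if an edge of $P_j$ leaves through it. Every
terminal has one west or east side without an edge, and at $s_j$ and $t_j$ we
label this side with $a_j$ as well. All remaining sides get the label
$\varepsilon$. The \emph{west word} of a column is the concatenation of its west
labels from top to bottom, and the \emph{east word} is defined likewise.

\begin{lemma}\label{lem:columns}
The west and east words of all columns are equivalent.
\end{lemma}

\begin{proof}
The east word of a column is the west word of the next one, so it suffices to
compare the two words of a single column. Let $w_y,c_{y-1},e_y,c_y$ be the west,
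north, east and south labels of its $y$-th vertex. This is consistent because a
vertical edge gives the same label to both its ends, and we have
$c_0=c_n=\varepsilon$. At any vertex, either all four labels are empty, or two
are the same letter and the other two are empty. In both cases
$w_yc_y\sim c_{y-1}e_y$. Applying this for $y=n,\ldots,1$ gives
\[
w_1\cdots w_nc_n\;\sim\;w_1\cdots w_{n-1}c_{n-1}e_n\;\sim\;\cdots\;\sim\;
c_0e_1\cdots e_n.\qedhere
\]
\end{proof}

Let $W_j$ be the word formed by the west labels of $B_j$ for $0\leq j<k$, and
let $W_k$ be the east word of $B_k$. Then $|W_j|\leq|B_j|=|Z_j|$. An arc gives
the same label to both its ends, so for $j\geq1$ the word $W_j$ is a palindrome
of the form $Ua_j\overline U$. Lemma~\ref{lem:columns}, applied to the first and
the last column, says that $a_1W_0\,a_2W_1\cdots a_kW_{k-1}\sim W_k$. Since
$W_kW_k\sim\varepsilon$, we obtain
\begin{equation}\label{eq:main}
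a_1W_0\;a_2W_1\cdots a_kW_{k-1}\;W_k\;\sim\;\varepsilon.
\end{equation}

\begin{lemma}\label{lem:zimin}
We have $W_j=Z_j$ for $0\leq j\leq k$.
\end{lemma}

\begin{proof}
Both $W_0$ and $Z_0$ are empty. Let $j\in[k]$ and suppose that $W_i=Z_i$ for all
$i<j$. By~\eqref{eq:zimin}, the prefix $a_1W_0\cdots a_jW_{j-1}$
in~\eqref{eq:main} equals $Z_j$.

Erase from~\eqref{eq:main} all occurrences of the letters $a_i$ with $i>j$. This
operation preserves equivalence and does not change the prefix $Z_j$. It turns
$W_j$ into a subsequence $W'$. Each $W_i$ with $i>j$ loses its middle letter and
becomes a word of the form $V\overline V\sim\varepsilon$. What remains is
$Z_jW'\sim\varepsilon$, and therefore $W'\sim Z_jZ_jW'\sim Z_j$. By
Lemma~\ref{lem:reduced}, $Z_j$ is a subsequence of $W'$ and hence of $W_j$. As
$|W_j|\leq|Z_j|$, the two words are equal.
\end{proof}

\begin{theorem}\label{thm:unique}
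The only solution of $G_k$ is $L$. In particular, $L$ is a vital linkage of $k$
paths.
\end{theorem}

\begin{proof}
A solution exists by Remark~\ref{rem:exists}. Take any solution and label the
sides as above. By Lemmas~\ref{lem:columns} and~\ref{lem:zimin}, all west and
east words are equivalent to $W_k=Z_k$. By Lemma~\ref{lem:reduced}, each of them
has at least $n$ letters, so no west or east label is empty. Thus the solution
uses every horizontal edge and every arc, that is, it contains $L$. It has no
further edge, because in $L$ the terminals already have degree $1$ and all other
vertices have degree $2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
By Remark~\ref{rem:width} and Theorem~\ref{thm:unique}, the graph $G_k$ is
planar, has tree-width and path-width at least $2^k-1$, and has a vital linkage
of $k$ paths. This gives the bounds on $g$ and $h$. Its only solution uses every
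vertex, so no vertex is irrelevant, and hence $f(k)>\tw(G_k)\geq2^k-1$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AKKLST11}
I.~Adler, S.~G. Kolliopoulos, P.~K. Krause, D.~Lokshtanov, S.~Saurabh, and
D.~M. Thilikos. Tight bounds for linkages in planar graphs. In
\emph{ICALP 2011}, LNCS 6755, pages 110--121, 2011.

\bibitem{AKKLST17}
I.~Adler, S.~G. Kolliopoulos, P.~K. Krause, D.~Lokshtanov, S.~Saurabh, and
D.~M. Thilikos. Irrelevant vertices for the planar Disjoint Paths Problem.
\emph{J. Combin. Theory Ser. B}, 122:815--843, 2017.

\bibitem{AK10}
I.~Adler and P.~K. Krause. A lower bound for the tree-width of planar graphs
with vital linkages. arXiv:1011.2136, 2010.

\bibitem{AK19}
I.~Adler and P.~K. Krause. A lower bound on the tree-width of graphs with
irrelevant vertices. \emph{J. Combin. Theory Ser. B}, 137:126--136, 2019.
arXiv:1901.04325.

\bibitem{Bodlaender98}
H.~L. Bodlaender. A partial $k$-arboretum of graphs with bounded treewidth.
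\emph{Theoret. Comput. Sci.}, 209:1--45, 1998.

\bibitem{CGKTW26}
D.~Cavallaro, M.~Gorsky, S.~Kreutzer, D.~M. Thilikos, and S.~Wiederrecht.
Optimal bounds for the $k$-Disjoint Paths Problem. arXiv:2605.14902, 2026.

\bibitem{Krause16}
P.~K. Krause. \emph{Graph Decomposition in Routing and Compilers}. PhD thesis,
Goethe-Universit\"at Frankfurt am Main, 2016.

\bibitem{Mazoit13}
F.~Mazoit. A single exponential bound for the redundant vertex theorem on
surfaces. arXiv:1309.7820, 2013.

\bibitem{GMXIII}
N.~Robertson and P.~D. Seymour. Graph Minors. XIII. The disjoint paths problem.
\emph{J. Combin. Theory Ser. B}, 63:65--110, 1995.

\bibitem{GMXXI}
N.~Robertson and P.~D. Seymour. Graph Minors. XXI. Graphs with unique linkages.
\emph{J. Combin. Theory Ser. B}, 99:583--616, 2009.

\bibitem{GMXXII}
N.~Robertson and P.~D. Seymour. Graph Minors. XXII. Irrelevant vertices in
linkage problems. \emph{J. Combin. Theory Ser. B}, 102:530--563, 2012.

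\bibitem{Schrijver94}
A.~Schrijver. Finding $k$ disjoint paths in a directed planar graph.
\emph{SIAM J. Comput.}, 23:780--788, 1994.

\bibitem{Zimin84}
A.~I. Zimin. Blocking sets of terms. \emph{Math. USSR-Sb.}, 47:353--364, 1984.

\end{thebibliography}

\end{document}
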